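\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.55cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\UU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Cr}{Cr}
\def\DEF#1{\textbf{\emph{#1}}}

\title{Maximum Matchings in Geometric Intersection Graphs,\\ Faster than Listing the Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $n$ planar objects of constant description complexity and density $\rho$.
Bonnet, Cabello, and Mulzer compute a maximum matching of their intersection graph in
$O(\rho^{3\omega/2}n^{\omega/2})$ time. The recent almost-linear algorithm for general graphs
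lowers this to $(\rho n)^{1+o(1)}$, essentially the worst-case number of edges.

We go polynomially below the number of edges. With high probability, a maximum matching can be found in
$O(\rho^{1/2}n^{1+\eps})$ time for arbitrary objects, and in $O(\rho^{1/3}n^{1+\eps})$ time
for polygonal objects. The density may be replaced by one plus the average degree, and the bounds extend to the
bipartite and $k$-partite versions. The exponent $1/3$ is optimal for every polynomial relation
between $\rho$ and $n$, unless the exponent $4/3$ for Hopcroft's problem can be improved.

We also obtain time $n^{1+o(1)}$, at any density, for connected objects that each contain a unit square and
have bounded diameter. The objects need not be convex or related in shape, and no range searching structure is required.
\end{abstract}

\section{Introduction}

For a family $\UU$ of $n$ compact connected objects in $\RR^2$, the \DEF{intersection graph} $G_\UU$
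has the objects as vertices and joins two of them when they share a point. The \DEF{density} of $\UU$ is
\[
 \rho~=~\max_{S\subseteq\RR^2}\bigl|\{U\in\UU \mid U\cap S\ne\emptyset,\ \diam(U)\ge\diam(S)\}\bigr|.
\]
The graph $G_\UU$ has $m\le\rho n$ edges~\cite[Lemma 1]{BCM}, and this is tight up to a constant factor.

The main theorem of Bonnet, Cabello, and Mulzer~\cite{BCM} finds a maximum matching in
$O(\rho^{3\omega/2}n^{\omega/2})$ time, where $\omega>2$ is an exponent for matrix multiplication.
It applies to $G_\UU$, to its bipartite and $k$-partite versions, and to any explicitly given subgraph.
Faster approximation algorithms were later given by Har-Peled and Yang~\cite{HY}.
Very recently, maximum matching in general graphs was solved in $n^{2+o(1)}$ time by
Li, Li, and Zhang~\cite{LLZ}, and in $(n+m)^{1+o(1)}$ time by OpenAI~\cite{OAI}.
Constructing $G_\UU$ and running the latter algorithm takes $(\rho n)^{1+o(1)}$ time.
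To our knowledge, this is the best bound so far in the setting of~\cite{BCM}.

For an explicitly given subgraph, the time is now almost linear in the input.
An intersection graph, however, is specified by only $n$ objects, so its number of edges is not a
lower bound. We ask for the true dependence on $\rho$.

\paragraph*{Matching below the number of edges.}
Throughout, $\eps>0$ is an arbitrarily small constant. Call an object \DEF{polygonal} if it is a
union of $O(1)$ triangles, possibly degenerate. Let $X\le m$ be the number of pairs of objects whose
\emph{boundaries} meet. Theorem~\ref{thm:main} finds a maximum matching in time
\begin{align*}
 O\bigl(n^{1+\eps}+n^{1/2+\eps}X^{1/2}\bigr)&~=~O(\rho^{1/2}n^{1+\eps})&&\text{for arbitrary objects,}\\
 O\bigl(n^{1+\eps}+n^{2/3+\eps}X^{1/3}\bigr)&~=~O(\rho^{1/3}n^{1+\eps})&&\text{for polygonal objects.}
\end{align*}
The algorithm is given neither $\rho$ nor $X$. On every input with $m\ge n^{1+\Omega(1)}$,
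it is polynomially faster than any algorithm that constructs the graph.

We compress the graph before calling the algorithm of~\cite{OAI}, and the ingredients have a long history.
Feder and Motwani~\cite{FM} used biclique covers to speed up bipartite matching, and
Goldberg and Karzanov~\cite{GK} extended this to general graphs.
Cabello, Cheng, Cheong, and Knauer~\cite{CCCK} combined geometric biclique covers with almost-linear
flow algorithms. Their work, which concerns bipartite graphs, is the closest to ours.
We make the covers sensitive to $X$ through cuttings whose size depends on the number of crossings, an
idea found in de Berg and Schwarzkopf~\cite{BS} and in Pellegrini's algorithm for counting segment
intersections~\cite{Pel}.

\paragraph*{The exponent $1/3$ is optimal.}
\DEF{Hopcroft's problem} asks whether one of $N$ points lies on one of $N$ lines in the plane.
It can be solved in $O(N^{4/3})$ time~\cite{CZ}, and Erickson~\cite{Eri} proved a matching lower bound
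for a restricted class of algorithms. Theorem~\ref{thm:lower} shows that a polynomial improvement of
$\rho^{1/3}n$, at $\rho=n^\gamma$ for any single $\gamma\in(0,1]$, would lower the exponent $4/3$.
This holds for the ordinary, uncolored intersection graph of segments.

\paragraph*{Sparsification for arbitrary shapes.}
The second part of~\cite{BCM} treats convex objects that contain a unit square and fit in a square of
side length $\Psi$. Its sparsification is made efficient by a semi-dynamic intersection searching
structure, which is supplied in the plane for disks, axis-parallel rectangles, and translates of $O(1)$ convex shapes.
We remove the need for such a structure, and also the convexity assumption.
Theorem~\ref{thm:similar} gives time $(\Psi^4n)^{1+o(1)}$ for all connected shapes.
Table~\ref{tab} compares the bounds.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.4}
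\begin{tabular}{lcccl}
objects & \cite{BCM} & \cite{BCM} with \cite{OAI} & this paper & \\ \hline\hline
arbitrary, density $\rho$ & $O(\rho^{3\omega/2}n^{\omega/2})$ & $(\rho n)^{1+o(1)}$ &
 $O(\rho^{1/2}n^{1+\eps})$ & Theorem~\ref{thm:main}\\ \hline
polygonal, density $\rho$ & $O(\rho^{3\omega/2}n^{\omega/2})$ & $(\rho n)^{1+o(1)}$ &
 $O(\rho^{1/3}n^{1+\eps})$ & Theorems~\ref{thm:main}, \ref{thm:lower}\\ \hline
sizes in $[1,\Psi]$ & special shapes only & special shapes only &
 $(\Psi^4n)^{1+o(1)}$ & Theorem~\ref{thm:similar}\\ \hline
\end{tabular}
\caption{Randomized running times for maximum matching of $n$ objects in the plane.}
\label{tab}
\end{table}

\paragraph*{Organization.}
Section~\ref{sec:basics} fixes the model and reduces matching to the construction of a cover.
Section~\ref{sec:low} constructs small covers, and Section~\ref{sec:lower} proves the lower bound.
Section~\ref{sec:sparse} treats objects of similar size and depends only on Section~\ref{sec:basics}.

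\section{Basics of intersection graphs and their covers}\label{sec:basics}

\paragraph*{Objects and computational model.}
An \DEF{object} is a nonempty, compact, connected semialgebraic subset of $\RR^2$, defined by $O(1)$
polynomials of constant degree. Segments and points are allowed. As in~\cite{BCM}, primitive operations on
$O(1)$ objects take constant time, and the combinatorial parts run on a word RAM.
The cited results on algebraic arcs are used in their usual model, in which roots of
constant-degree polynomials can be computed exactly. If one of them asks for general position, we use the standard
device of enlarging each object by its own infinitesimal amount. For compact objects, this preserves the intersection graph.

Given a coloring $\chi$ of $\UU$, let $G_{\UU,\chi}$ consist of the edges of $G_\UU$ between objects of
different colors. This includes the bipartite and $k$-partite versions, and it is $G_\UU$ when $\chi$ is injective.

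\paragraph*{Prescribed degrees.}
An \DEF{$f$-factor} of a graph $H$ is a spanning subgraph in which each vertex $v$ has degree $f(v)$.
We use the almost-linear matching algorithm in the following form.

\begin{theorem}[OpenAI~\cite{OAI}]\label{thm:oai}
Let $H$ be a simple graph, and let $f$ be an integer function with $0\le f(v)\le\deg_H(v)$.
There is a randomized algorithm that always stops within $(|V(H)|+|E(H)|)^{1+o(1)}$ time and,
with probability at least $2/3$, correctly decides whether $H$ has an $f$-factor and returns one if it does.
\end{theorem}

\paragraph*{Covers.}
A pair $(\cA,\cB)$ of subfamilies of $\UU$ is \DEF{complete} if each object of $\cA$ meets each object of $\cB$.
The two subfamilies may overlap. The pair \DEF{covers} the edges with one end in $\cA$ and the other in $\cB$.
A \DEF{cover} of $\UU$ is a list of complete pairs that covers every edge of $G_\UU$.
Its \DEF{size} is the sum of $|\cA|+|\cB|$ over the list.

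\begin{lemma}\label{lem:match}
Given a cover of $\UU$ of size $\sigma\le n^{O(1)}$ and a coloring $\chi$, we can find in
$(n+\sigma)^{1+o(1)}$ time a matching of $G_{\UU,\chi}$ that is maximum with high probability.
\end{lemma}

\begin{proof}
Rename the colors to integers below $n$. For each pair $(\cA,\cB)$, each bit position $j$, and each
$x\in\{0,1\}$, form a new pair from the objects of $\cA$ whose color has $j$th bit $x$ and the objects
of $\cB$ whose color has $j$th bit $1-x$. Discard pairs with an empty side. The resulting pairs
$(\cA_i,\cB_i)$ have disjoint sides and total size $O(\sigma\log n)$, and they cover exactly the edges of $G_{\UU,\chi}$.

For an integer $0\le k\le n/2$, build a simple graph $H$ with the following vertices.
\begin{itemize}
\item Every object $U$, with $f(U)=1$.
\item A vertex $z$, adjacent to all objects, with $f(z)=n-2k$.
\item For each $i$, a vertex $h_i$, adjacent to all objects of $\cA_i$, with $f(h_i)=|\cB_i|$.
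\item For each $i$ and each $V\in\cB_i$, a vertex $V_i$, adjacent to $V$ and $h_i$, with $f(V_i)=1$.
\end{itemize}
The graph has size $O(n+\sigma\log n)$, and $0\le f\le\deg_H$. We claim that $H$ has an $f$-factor exactly
when $G_{\UU,\chi}$ has a matching with $k$ edges.

Given such a matching, write each of its edges as $UV$ with $U\in\cA_i$ and $V\in\cB_i$ for some $i$, and select
$Uh_i$ and $VV_i$. Join the unmatched objects to $z$, and join each unused vertex $V_i$ to $h_i$.
This is an $f$-factor.

Conversely, suppose that an $f$-factor has $a_i$ edges of the form $Uh_i$ with $U\in\cA_i$, and $b_i$ edges of the form $VV_i$.
The degree of $h_i$ is $a_i+|\cB_i|-b_i$, so $a_i=b_i$. Match these $a_i$ objects of $\cA_i$ arbitrarily to these
$b_i$ objects of $\cB_i$. Each of the $2k$ objects not joined to $z$ is used exactly once.
Thus we get a matching with $k$ edges, in linear time.

We find the largest feasible $k$ by binary search. For each tested value, we run
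Theorem~\ref{thm:oai} $O(\log n)$ times and accept if some run returns a valid $f$-factor.
With high probability, all tests are answered correctly.
\end{proof}

\section{Maximum matching below the number of edges}\label{sec:low}

We first reduce the construction of a cover to groups of about $1+X/n$ objects.
Then we apply worst-case constructions inside each group.

\subsection{Reduction to small groups}

\begin{lemma}\label{lem:groups}
Let $\UU$ be a family of $n$ objects in which $X$ pairs of boundaries meet, and let $t\ge1$.
In $O(n^{1+\eps}+X/t)$ expected time, we can write down a list of complete pairs and a list of subfamilies,
called \DEF{groups}, such that
\begin{itemize}
\item[(i)] each group has at most $t$ objects; and
\item[(ii)] each edge of $G_\UU$ is covered by a listed pair or has both ends in one group.
\end{itemize}
\end{lemma}

\begin{proof}
Cut each boundary into $O(1)$ closed pieces, each a point, a vertical segment, or an $x$-monotone algebraic arc.
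A \emph{contact} is a triple $(U,V,p)$, where $U\ne V$ and $p$ is an isolated point or an endpoint of the intersection of a piece of
$\partial U$ with a piece of $\partial V$. There are $O(X)$ contacts.

A \emph{cell} is a relatively open face, of dimension $0$, $1$, or $2$, of a vertical decomposition.
An object $U$ \emph{crosses} a cell $\Delta$ if it meets $\Delta$ but does not contain it.
Let $\Cr(\Delta)$ be the family of objects that cross $\Delta$, and let $X_\Delta$ be the number of contacts located in $\Delta$.

Fix a large integer constant $q$. Let $N_0$ be the least power of $q$ that is at least $n$, and set $N_j=N_0/q^j$.
We build a tree of cells such that the cells at level $j$ partition the plane and satisfy $|\Cr(\Delta)|\le N_j$.
The root is $\RR^2$, which every object crosses. The last level $\ell$ is the first one with $N_\ell\le t$.

\emph{Subdividing a cell.}
Let $\Delta$ be at level $j<\ell$. Pad $\Cr(\Delta)$ with empty sets to a list of length $N_j$, and draw
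$r=\lceil cq\log q\rceil$ entries independently and uniformly. The children of $\Delta$ are the cells of the
vertical decomposition of the sampled boundaries within $\Delta$.
At every level, a cell is bounded by input arcs and by vertical lines through endpoints of pieces or through contacts,
so it has constant description complexity.

A child is connected, and it is either contained in or disjoint from each sampled boundary. Hence no sampled object crosses it.
By the $\eps$-net theorem~\cite{HW}, for a suitable constant $c$ independent of $q$,
with probability at least $1/2$ every child is crossed by at most $N_j/q$ objects.
We check this and resample until it holds. This takes $O(N_j)$ expected time.

The number of children is at most a constant times the sum of $r$ and the number of contacts in $\Delta$ between sampled objects.
Two given objects are both sampled with probability at most $r^2/N_j^2$, and conditioning on success
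at most doubles an expectation. So the expected number of children is at most
$C(r+X_\Delta r^2/N_j^2)$, where $C$ does not depend on $q$.

\emph{Running time.}
Let $w_j$ be $N_j$ times the expected number of cells at level $j$. The numbers $X_\Delta$ sum to $O(X)$ on each level. Therefore
\[
 w_{j+1}~\le~\beta w_j+C'X/N_j,\qquad\text{where }\beta=\max\{2,Cr/q\}=O(\log q)
\]
and $C'$ depends on $q$. Choose $q$ so large that $\beta\le\min\{q^\eps,q/2\}$. For $1\le j\le\ell$, this gives
\[
 w_j~\le~\beta^jN_0+\frac{C'X}{N_{j-1}}\sum_{i\ge0}(\beta/q)^i~\le~\beta^jN_0+\frac{2C'X}{N_{j-1}}.
\]
Both terms grow geometrically in $j$. Since $\beta^\ell\le N_0^\eps$ and $N_{j-1}>t$, we obtain
$\sum_{j\le\ell}w_j=O(n^{1+\eps}+X/t)$.

\emph{The output.}
For a cell $\Delta$ with parent $\Delta'$, let $\In(\Delta)$ consist of the objects of $\Cr(\Delta')$ that contain $\Delta$.
We list the pair
\[
 \bigl(\In(\Delta),\ \In(\Delta)\cup\Cr(\Delta)\bigr).
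\]
It is complete, because the objects on the left contain $\Delta$ and those on the right meet $\Delta$.
For each leaf $\Delta$, we list the group $\Cr(\Delta)$, so (i) holds. Every cell has $O(1)$ children, so the time
for all this is $O(\sum_jw_j)$ in expectation.

For (ii), take a point $p\in U\cap V$ and follow the cells containing $p$ from the root to a leaf.
If neither object contains any of these cells, both belong to the group of the leaf.
Otherwise, let $\Delta$ be the first cell that is contained in one of them, say in $U$.
Both objects cross the parent of $\Delta$, and $V$ meets $\Delta$.
Thus $U\in\In(\Delta)$ and $V\in\In(\Delta)\cup\Cr(\Delta)$.
\end{proof}

\subsection{Covering a group}

For polygonal objects, we use the standard alternation of cuttings and point--line duality;
see~\cite{Cha,CZ}, and~\cite{AV} for its use in building covers. We include the argument because
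Section~\ref{sec:lower} needs the same splitting step.
The \DEF{sign} of a point and a non-vertical line records whether the point is above, on, or below the line.

\begin{lemma}\label{lem:split}
For every $\eps>0$, there is an integer $b\ge2$ with the following property. Let $N\ge b$ be a power of $b$, let
$P$ be a multiset of at most $N$ points, and let $L$ be a multiset of at most $N$ non-vertical lines.
In $O(N)$ time, we can partition $P\times L$ into $O(1)$ products on which the sign is constant and at most
$b^{4/3+\eps}$ products $P'\times L'$ with $|P'|,|L'|\le N/b$.
\end{lemma}

\begin{proof}
Let $b=r^3$ for a large integer constant $r$. By Chazelle's theorem~\cite{Cha}, in $O(N)$ time we can subdivide the plane into
$O(r^2)$ triangles, possibly unbounded, whose interiors each meet at most $N/r$ lines of $L$.
Assign each point to a relatively open triangle, edge, or vertex containing it.
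A line that meets an open edge without containing it enters an adjacent triangle.
So on each of these faces, all but at most $N/r$ lines have constant sign, and they give at most three products of constant sign.

Split the points of each face into parts of size at most $N/r^2$. This leaves $O(r^2)$ products, each with at most
$N/r^2$ points and $N/r$ lines. Dualize each product and repeat the step.
Now $O(r^4)$ products remain, and both factors of each have size at most $N/r^3$.
For large $r$, their number is at most $b^{4/3+\eps}$.
\end{proof}

\begin{lemma}\label{lem:poly}
A cover of $N$ polygonal objects can be computed in $O(N^{4/3+\eps})$ time.
\end{lemma}

\begin{proof}
After a shear, no edge of any triangle is vertical. Two triangles $T$ and $T'$, possibly degenerate, are disjoint
if and only if their bounding boxes are disjoint, or one of them lies in a closed halfplane that is bounded by the line through
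one of its edges and contains no vertex of the other. To see this, separate the origin from the convex polygon $T-T'$.
If this polygon is two-dimensional, the line through one of its edges does so, and its outer normal is an outer edge normal of $T$ or of $-T'$.
If it is a segment or a point, then its supporting line or a coordinate does so.

Sort the objects into $O(1)$ types, according to the number and dimensions of their triangles and the side of each edge on which
its triangle lies. For two fixed types, intersection is determined by $h=O(1)$ \emph{tests}. Each test is the sign of a point
derived from one object and a line derived from the other. A comparison of coordinates $x$ and $x'$ also has
this form: take the point $(0,x)$ and the line $y=x'$.

It suffices to partition the product of two types into products on which all $h$ tests are constant,
and to keep those that are complete. Round $N$ up to a power of $b$, and let $T_h(N)$ be the time needed.
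Apply Lemma~\ref{lem:split} to the first test. Continue with the other $h-1$ tests on the products of constant sign,
and with all $h$ tests on the small products. Then $T_0(N)=O(N)$, $T_h(1)=O(1)$, and
\[
 T_h(N)~\le~b^{4/3+\eps}\,T_h(N/b)+O\bigl(N+T_{h-1}(N)\bigr).
\]
Hence $T_h(N)=O(N^{4/3+\eps}\log^hN)$, and we rescale $\eps$.
\end{proof}

\begin{lemma}\label{lem:curved}
A cover of $N$ arbitrary objects can be computed in $O(N^{3/2+\eps})$ expected time.
\end{lemma}

\begin{proof}
We use two known constructions for planar inputs of constant description complexity.
Chan, Cheng, and Zheng~\cite{CCZ} compute a biclique cover of the intersection graph of $N$ algebraic arcs
in $O(N^{3/2+\eps})$ expected time. Agarwal, Ezra, and Sharir~\cite{AES} compute a biclique partition of the
containment relation between $N$ points and $N$ semialgebraic sets with $s\ge2$ degrees of freedom in
$O(N^{(7s-6)/(5s-4)+\eps})=O(N^{7/5+\eps})$ expected time.

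Cut the boundaries into $O(N)$ pieces as before. Apply the first construction to the pieces that are not single points,
and the second to the objects and the endpoints of all pieces. Replace every piece or endpoint by the object it came from.
The resulting pairs are complete.

Now let $U$ and $V$ intersect. A boundary point of the compact set $U\cap V$ lies on $\partial U$ or on $\partial V$, say
on a piece $\pi$ of $\partial U$. If $\pi$ meets a piece of $\partial V$, then the first construction covers $UV$, or the second
does if one of the two pieces is a point. Otherwise, $\pi$ is connected, meets $V$, and avoids $\partial V$.
So $\pi\subseteq V$, and the second construction covers $UV$.
\end{proof}

\subsection{The algorithm}

\begin{theorem}\label{thm:main}
Let $\UU$ be a family of $n$ objects in the plane with density $\rho$, in which $X$ pairs of boundaries meet.
Set $\alpha=1/3$ if the objects are polygonal, and $\alpha=1/2$ otherwise.
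For every fixed $\eps>0$, with high probability we can find a maximum matching of $G_\UU$ in time
\[
 O\bigl((1+X/n)^{\alpha}\,n^{1+\eps}\bigr)~=~O(\rho^{\alpha}n^{1+\eps}).
\]
The same holds for $G_{\UU,\chi}$, for any coloring $\chi$. Neither $\rho$ nor $X$ has to be known.
\end{theorem}

\begin{proof}
For a parameter $t$, run Lemma~\ref{lem:groups}, and cover each group by Lemma~\ref{lem:poly} or Lemma~\ref{lem:curved}.
Together with the pairs listed by Lemma~\ref{lem:groups}, this gives a cover of $\UU$ for every choice of $t$.

Let $t^*$ be the least power of two that is at least $1+X/n$. For $t=t^*$, Lemma~\ref{lem:groups} takes $O(n^{1+\eps})$ expected time,
which also bounds the expected total size of the groups. A group of size $g\le t^*$ costs
$O(g^{1+\alpha+\eps})=O(g\,(t^*)^{\alpha+\eps})$ in expectation. Since $t^*\le2n$, the expected total time is
$T=O((1+X/n)^\alpha n^{1+2\eps})$.

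We do not know $t^*$, so we interleave $\Theta(\log n)$ independent runs for each power of two $t\le2n$, and stop when the first one finishes.
By Markov's inequality, each run with $t=t^*$ finishes within $2T$ steps with probability at least $1/2$.
With high probability, we therefore have a cover after $O(T\log^2n)$ steps, and this also bounds its size.
Apply Lemma~\ref{lem:match} and rescale $\eps$. The bound in terms of $\rho$ follows from $X\le m\le\rho n$.
\end{proof}

\section{A matching lower bound}\label{sec:lower}

In an uncolored intersection graph, we cannot discard the edges between crossing lines.
The following gadget makes them harmless.

\begin{lemma}\label{lem:gadget}
Given a set $P$ of distinct points and a set $L$ of non-vertical lines, we can construct in linear time a family of
$|P|+2|L|+1$ segments, some of them points, whose maximum matching has size $|L|$ if no point of $P$ lies on a line of $L$,
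and size at least $|L|+1$ otherwise.
\end{lemma}

\begin{proof}
Choose $a<a'$ such that all points of $P$ have $x$-coordinate in $(a,a')$. For each line $l\in L$, take its
portions $l'$ and $l''$ over $[a,a']$ and $[a,a'+1]$. Add a vertical segment $v$ at $x=a$ that meets all these portions,
and add the points of $P$.

The edges $l'l''$ form a matching of size $|L|$. If there is no incidence, the points are isolated vertices and only
$2|L|+1$ other vertices exist, so this matching is maximum.
If a point $p$ lies on a line $l$, we replace $l'l''$ by the two edges $pl'$ and $l''v$.
\end{proof}

\begin{theorem}\label{thm:lower}
Fix $0<\gamma\le1$ and $0<\delta\le\gamma/3$. Suppose that the size of a maximum matching in the intersection graph of
$n$ segments (points allowed) of density at most $n^\gamma$ can be computed in $O(n^{1+\gamma/3-\delta})$ time.
Then Hopcroft's problem can be solved in $O(N^{4/3-\delta/2})$ time, with the same error probability.
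\end{theorem}

\begin{proof}
Remove repeated points and lines, and handle vertical lines by sorting. Set $\eps=3\delta/8$, take $b$ from Lemma~\ref{lem:split},
and round $N$ up to a power of $b$. Let $n_0=N^{4/(3+\gamma)}$, and let $s$ be the largest power of $b$ that is at most $n_0^\gamma$.
Then $s\le N$ and $N^{4/3}s^{-1/3}=\Theta(n_0)$.

Apply Lemma~\ref{lem:split} recursively until the size bound drops to $s$. If a nonempty product of constant sign ``on'' appears,
report an incidence. Otherwise, we are left with at most $(N/s)^{4/3+\eps}$ instances, each with at most $s$ points and $s$ lines,
and the input has an incidence exactly when one of them does. The time is a geometric sum, bounded by
$O(s(N/s)^{4/3+\eps})=O(n_0N^\eps)$.

Build the gadget of Lemma~\ref{lem:gadget} for each instance. Scale and translate the gadgets into unit squares at
pairwise distance greater than $2$. Add distant isolated points until there are exactly $n=\lceil Cn_0N^\eps\rceil$ objects,
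where $C$ is a large constant. Every object has diameter at most $\sqrt2$, and a set of at most this diameter meets only one gadget.
Hence the density is at most $3s+1\le n^\gamma$.

By Lemma~\ref{lem:gadget}, there is an incidence exactly when the size of a maximum matching exceeds the total number of lines in the instances.
The assumed algorithm decides this in time
\[
 O\bigl((n_0N^\eps)^{1+\gamma/3-\delta}\bigr)
 ~=~O\bigl(N^{4/3-4\delta/(3+\gamma)+4\eps/3}\bigr)~=~O(N^{4/3-\delta/2}).
\]
Since $\delta\le\gamma/3$, this also bounds the time of the reduction.
\end{proof}

\section{Sparsification for arbitrary shapes}\label{sec:sparse}

Now suppose that each object contains an axis-parallel unit square and lies in an axis-parallel square of side length $\Psi$.
We may take $\Psi$ to be an integer, and we assume that coordinates can be rounded to integers.
Following~\cite{BCM}, assign each object to a point of $\ZZ^2$ that it contains. This takes $O(\Psi^2)$ time per object.
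The \DEF{cluster} $\UU_p$ of objects assigned to $p$ is a clique. An edge between $\UU_p$ and $\UU_q$ requires
$\|p-q\|_\infty\le2\Psi$, and we call two distinct nonempty clusters with this property \DEF{neighbors}.
Each cluster has at most $\lambda=(4\Psi+1)^2$ neighbors.

We keep few edges between neighboring clusters, by essentially the rule of~\cite{BCM}. The difference lies in how we find them.
The union of any part of a cluster is connected, and for two connected unions a single face of each arrangement decides whether they meet.
The use of single faces for red--blue intersection detection goes back to Agarwal and Sharir~\cite{AS}.

\begin{lemma}\label{lem:detect}
Let $\cA$ be a family of objects that all contain a given point $p$, and let $\cB$ be a family of objects that all contain a given point $q$.
With $N=|\cA|+|\cB|$, in $O(N\log^3N)$ time we can find an intersecting pair in $\cA\times\cB$ or report that none exists.
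\end{lemma}

\begin{proof}
Assume that both families are nonempty, and let $A$ and $B$ be their unions. Both are compact and connected.
We first decide whether they meet. They do if $q\in A$ or $p\in B$, so assume otherwise.
Let $F$ be the component of $\RR^2\setminus A$ that contains $q$, and let $F'$ be the component of $\RR^2\setminus B$ that contains $p$.
We claim that
\[
 A\cap B=\emptyset\quad\Longleftrightarrow\quad\partial F\subseteq F'.
\]
If $A\cap B=\emptyset$, then $A$ is a connected subset of $\RR^2\setminus B$ containing $p$, so $\partial F\subseteq A\subseteq F'$.
Conversely, if $\partial F\subseteq F'$, then $B$ avoids $\partial F$. As $B$ is connected and contains $q\in F$, it lies in $F$ and misses $A$.

The set $F$ is the face containing $q$ in the arrangement of the boundaries of $\cA$, and similarly for $F'$.
Guibas, Sharir, and Sifrony~\cite{GSS} show that one face in an arrangement of $N$ arcs, any two of which meet at most $s$ times,
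has complexity $O(\lambda_{s+2}(N))$ and can be computed in $O(\lambda_{s+2}(N)\log^2N)$ time. Here
$\lambda_{s+2}(N)=O(N\log N)$ is the Davenport--Schinzel bound.
After computing both faces, we sweep $\partial F$ and $\partial F'$ together, and stop at the first common point, if any.
If there is none, the sweep tells us for each edge and vertex of $\partial F$ whether it lies in $F'$.
This decides the condition in $O(N\log^3N)$ total time.

If $A$ and $B$ meet, halve both families, test the four combinations, and recurse on one that intersects.
The halves still contain $p$ and $q$, and the running times form a geometric series.
\end{proof}

For each pair of neighbors $\UU_p,\UU_q$, greedily grow a matching $M_{pq}$ between them, until it has $2\lambda-1$ edges or cannot be extended.
If it reaches $2\lambda-1$ edges, \DEF{keep} these edges. Otherwise, for each object matched by $M_{pq}$, keep $\lambda$ of its edges to the
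other cluster, or all of them if there are fewer. The next lemma is the exchange argument of~\cite[Section 4]{BCM}, repeated for completeness.

\begin{lemma}\label{lem:exchange}
Some maximum matching of $G_\UU$ uses only kept edges and edges inside clusters.
\end{lemma}

\begin{proof}
Call an edge \emph{external} if it joins two clusters. Choose a maximum matching $M$ with the fewest external edges and,
subject to this, with the most kept edges. It has at most one edge between any two clusters, since two such edges could be
replaced by one edge inside each cluster.

Suppose that $UV\in M$ is external and not kept, with $U\in\UU_p$ and $V\in\UU_q$. Call an object \emph{blocked} if it is an end of
another external edge of $M$. Each of the two clusters has at most $\lambda-1$ blocked objects.
If $|M_{pq}|=2\lambda-1$, some edge of $M_{pq}$ has no blocked end. Otherwise $M_{pq}$ is maximal, so it matches $U$ or $V$, say $U$.
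Since $UV$ was not kept, $\lambda$ edges from $U$ to $\UU_q$ were kept, and one of them has no blocked end.

In both cases, replace $UV$ by this kept edge. The number of externally matched objects in each cluster is unchanged.
Since clusters are cliques, we can rematch their other objects without changing the size of $M$.
This contradicts the choice of $M$.
\end{proof}

\begin{theorem}\label{thm:similar}
Let $\UU$ be a family of $n$ objects in the plane, each containing an axis-parallel unit square and contained in an axis-parallel square of side length $\Psi$.
In $(\Psi^4n)^{1+o(1)}$ time, we can find a matching of $G_\UU$ that is maximum with high probability.
\end{theorem}

\begin{proof}
Let $N_{pq}=|\UU_p|+|\UU_q|$. These numbers sum to at most $\lambda n$ over all pairs of neighbors.
For one pair, we build $M_{pq}$ with at most $2\lambda$ calls to Lemma~\ref{lem:detect} on the objects that are still unmatched.
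We then find the kept edges by testing each of the $O(\lambda)$ matched objects against the whole other cluster.
This takes $O(\lambda N_{pq}\log^3n)$ time and keeps $O(\lambda N_{pq})$ edges.
In total, we spend $O(\Psi^4n\log^3n)$ time and keep $O(\Psi^4n)$ edges.

List the pair $(\{U\},\{V\})$ for each kept edge $UV$, and the pair $(\UU_p,\UU_p)$ for each cluster.
With an injective coloring, the algorithm of Lemma~\ref{lem:match} finds a maximum matching among the edges covered by this list.
By Lemma~\ref{lem:exchange}, it is maximum in $G_\UU$.
\end{proof}

\section{Conclusion}

For polygonal objects, the cost of maximum matching is $\rho^{1/3}n$ up to a factor $n^\eps$, throughout the range of $\rho$,
provided that $4/3$ is the right exponent for Hopcroft's problem.
For curved objects we do not close the gap: our upper bound has exponent $1/2$, while the lower bound has exponent $1/3$.
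At constant density, our results do not improve on the $n^{1+o(1)}$ bound that follows from~\cite{OAI}.
We do not know whether $O(n\log^{O(1)}n)$ time is possible there, even for unit disks.

\end{document}
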